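# Momentum ray transforms of arbitrary rank: optimal stability, the Reshetnyak formula, and determining sets of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stability estimate for the momentum ray transforms of symmetric tensor fields of every rank $m$ in dimension $n\ge3$. It uses no derivatives of the data in the direction variable, and the number of derivatives required of each moment is optimal. For all $m$ and $n\ge 2$ we give a Reshetnyak formula with $m+1$ terms and determine the range of the resulting isometry. We also characterize the sets of moments that determine a field.

## 1. Introduction

Let $n\ge2$. We write a symmetric $m$-tensor field as $f(x,\eta)=f_{i_1\dots i_m}(x)\eta^{i_1}\cdots\eta^{i_m}$, and denote the space of Schwartz fields by $\mathcal S_m$. The momentum ray transforms are
$$I^kf(x,\xi)=\int_{\mathbb R}\lambda^kf(x+\lambda\xi,\xi)\,d\lambda,\qquad (x,\xi)\in T\mathbb S^{n-1}=\{|\xi|=1,\ x\cdot\xi=0\}.$$
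Data are always given on $T\mathbb S^{n-1}$ only. (On $\mathbb R^n\times\mathbb S^{n-1}$, the $k$-th moment would contain all lower ones.)

A hat denotes the unitary Fourier transform in $x$, on $\mathbb R^n$ or on $\xi^\perp$. As in [1,4],
$$\|f\|^2_{H^s_t}=\int_{\mathbb R^n}|y|^{2t}(1+|y|^2)^{s-t}|\hat f|^2dy,\qquad
\|\varphi\|^2_{H^s_t}=\frac1{2\pi}\int_{\mathbb S^{n-1}}\int_{\xi^\perp}|y|^{2t}(1+|y|^2)^{s-t}|\hat\varphi|^2dy\,d\xi,$$
and $H^s=H^s_0$. The second norm involves no derivatives in $\xi$. Throughout, $s\in\mathbb R$, $t>-n/2$, and
$$\|\varphi\|_{(k)}=\|\varphi\|_{H^{s+k+1/2}_{t+k+1/2}},\qquad \kappa_k=\Big\lfloor\frac{m-k}2\Big\rfloor .$$

### Previous results

Sharafutdinov [3, Theorem 2.17.2] proved that $I^0f,\dots,I^mf$ determine $f$. Krishnan, Manna, Sahoo and Sharafutdinov [1] gave an inversion algorithm and, for $m=1,2$, Reshetnyak formulas and stability estimates. For $m=1$ their estimate is
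$$\|f\|_{H^s_t}\le C\Big(\sum_a\|\Xi_aI^0f\|_{(0)}+\|I^0f\|_{(0)}+\|I^1f\|_{(1)}\Big),$$
where $\Xi_a=\partial_{\xi_a}-x_a\,\xi\cdot\partial_x-\xi_a\,\xi\cdot\partial_\xi$. For $m=2$ it also contains $\Xi_a\Xi_bI^0f$, $\Xi_aI^1f$, $x_aI^0f$ and $I^2f$. They note that their method works in principle for all $m$, but gives more than 250 terms for $m=3$, which they could not put in compact form. They leave the range of their isometry as an open question, already for $m=1$.

Later work gives the range on the Schwartz space [2], results on the initial segments $I^0,\dots,I^k$ [7,8], and further inversion formulas [9,10]. Stability estimates in the plane, in norms that require angular smoothness, are in [11]. For $I^0$ alone, acting on solenoidal fields, Reshetnyak formulas and Sobolev ranges are known for every rank [4,5,6]. To my knowledge, the three theorems below are new for $m\ge1$.

### Optimal stability

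**Theorem A.** Let $m\ge0$. In (a)–(c), let $n\ge3$.

**(a)** There is $C=C(n,m,s,t)$ such that, for all $f\in\mathcal S_m$,
$$\|f\|_{H^s_t}\le C\sum_{k=0}^m\ \sum_{e=0}^{\kappa_k}\big\|(x\cdot\partial_x)^eI^kf\big\|_{(k)}.\tag{1}$$

**(b)** Let $R>0$. An estimate
$$\|f\|_{H^s}\le C\sum_{k=0}^m\|I^kf\|_{H^{\sigma_k}}\tag{2}$$
holds for all smooth $f$ supported in $\{|x|\le R\}$ if and only if
$$\sigma_k\ge s+\tfrac12+\Big\lfloor\frac{m+k}2\Big\rfloor\qquad(0\le k\le m).$$

**(c)** No $\kappa_k$ in (1) can be lowered. This remains true if one allows arbitrary Sobolev indices on the right, any finite number of derivatives $\Xi_a$, and arbitrary seminorms of the other moments $I^jf$, $j\le m$.

**(d)** If $n=2$, then (2) forces $\sigma_k\ge s+\frac12+m$ for all $k$. Hence (a) and (b) fail in the plane for every $m\ge1$.

For example, for vector fields in dimension $n\geq 3$,
$$\|f\|_{H^s_t}\le C\big(\|I^0f\|_{(0)}+\|I^1f\|_{(1)}\big).$$
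Since $\|x\cdot\partial_x\varphi\|_{(0)}\le\sum_a\|x_a\varphi\|_{(1)}+(n-1)\|\varphi\|_{(0)}$, part (a) shows that all terms containing $\Xi_a$ can be deleted from both stability estimates of [1] when $n\ge3$, after changing the constants.

### The Reshetnyak formula and the range

Let $M=\{(\omega,\xi):|\omega|=|\xi|=1,\ \omega\cdot\xi=0\}$. We view $M$ as the unit tangent bundle of the $\omega$-sphere, with fibres $\Sigma_\omega=\mathbb S^{n-1}\cap\omega^\perp$. Writing $y=r\omega$ turns $\hat\varphi(y,\xi)$ into a function on $\mathbb R_+\times M$. For such functions put
$$\|u\|_*^2=\int_0^\infty\int_{\mathbb S^{n-1}}\int_{\Sigma_\omega}|u|^2\,d\xi\,d\omega\;w(r)\frac{dr}r,\qquad w(r)=r^{2t+n}(1+r^2)^{s-t}.$$
For $n=2$, $\Sigma_\omega$ carries counting measure.

Let $E=r\partial_r$, and let $X$ generate the geodesic flow
$$(\omega_\alpha,\xi_\alpha)=(\omega\cos\alpha+\xi\sin\alpha,\ \xi\cos\alpha-\omega\sin\alpha).$$
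These operators commute. Define polynomials $Q_l,P_l$ by
$$G=(1+\tau^2)^{(E-m)/2}e^{z\arctan\tau}=\sum_{l\ge0}Q_l(E,z)\tau^l,\qquad G^{-1}=\sum_{l\ge0}P_l(E,z)\tau^l .$$
Up to normalization these are Meixner–Pollaczek polynomials. Explicitly,
$$P_0=1,\qquad P_1=-z,\qquad (l+1)P_{l+1}=-zP_l+(m+1-l-E)P_{l-1}.$$
For $\varphi=(\varphi_0,\dots,\varphi_m)\in\mathcal S(T\mathbb S^{n-1})^{m+1}$, set
$$V_k=\frac{(-\mathrm ir)^k}{\sqrt{2\pi}\,k!}\,\hat\varphi_k(r\omega,\xi),\qquad \mathcal R_j\varphi=\sum_{k=0}^jP_{j-k}(E,X)V_k.\tag{3}$$
Let $D^Nu$ be the tensor of $N$-th derivatives in $\xi\in\omega^\perp$ of the extension of $u$ that is positively homogeneous of degree $N$ in $\xi$. Define
$$\|\varphi\|_{\mathcal H}^2=\frac1{m!\,|\mathbb S^{n-2}|}\sum_{j=0}^m\frac{j!}{(m-j)!}\,\big\|D^{m-j}\mathcal R_j\varphi\big\|_*^2,\tag{4}$$
and let $\mathcal H$ be the completion in this norm.

For $m=1$, this is exactly the norm (4.37) of [1]. Indeed, on the Fourier side $\Xi=(\Xi_a)$ is the sum of $-\omega X$ and the gradient along $\Sigma_\omega$.

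**Theorem B.** For all $n\ge2$, $m\ge0$ and $f\in\mathcal S_m$,
$$\|f\|_{H^s_t}=\|(I^0f,\dots,I^mf)\|_{\mathcal H}.$$
An element $\varphi\in\mathcal H$ is in the range of the resulting isometry $H^s_t\to\mathcal H$ if and only if the following holds.

* For $n\ge3$, with $\Delta_\Sigma$ the Laplacian of $\Sigma_\omega$,
$$\prod_{\substack{0\le l\le m-j\\ l\equiv m-j\ (2)}}\big(\Delta_\Sigma+l(l+n-3)\big)\,\mathcal R_j\varphi=0\qquad(0\le j\le m).$$
* For $n=2$, $\hat\varphi_k(y,-\xi)=(-1)^{m-k}\hat\varphi_k(y,\xi)$ for $0\le k\le m$.

These conditions are understood in the sense of distributions on $\mathbb R_+\times M$.

### Which moments determine a field

**Theorem C.** Let $K\subset\{0,1,2,\dots\}$ and $I^Kf=(I^kf)_{k\in K}$.

**(a)** Let $n\ge2$. Then $I^K$ is injective on $\mathcal S_m$ if and only if $K$ contains at least $\lfloor m/2\rfloor+1$ even numbers and at least $\lceil m/2\rceil$ odd numbers.

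**(b)** Let $n\ge3$, and let $O$ be a nonempty open set containing no sphere centred at the origin. Then $I^K$ is injective on $\{f\in\mathcal S_m:\operatorname{supp}f\subset O\}$ if and only if
$$\#\{k\in K:k\ge m-2h\}\ge h+1\qquad\text{for }h=0,\dots,\lfloor m/2\rfloor.\tag{5}$$

Thus, for $n\ge3$, a field supported in a ball that misses the origin is determined by the $\lfloor m/2\rfloor+1$ moments $I^mf,I^{m-2}f,\dots$. No smaller number of moments suffices. In particular, $I^1f$ alone determines such a vector field.

## 2. The basic identity

For $f\in\mathcal S_m$, define $V_k$ for every $k\ge0$ by (3) with $\varphi_k=I^kf$. The Fourier slice formula [1, (2.9)] states that $\widehat{I^kf}=\sqrt{2\pi}\,\mathrm i^k(\xi\cdot\partial_y)^k\hat f(y,\xi)$. Hence
$$V_k=\frac{r^k}{k!}\big((\xi\cdot\partial_y)^k\hat f\big)(r\omega,\xi).$$
Define $U_0,\dots,U_m$ on $\mathbb R_+\times M$ by
$$\hat f(r\omega,\xi+\tau\omega)=\sum_{j=0}^mU_j(r,\omega,\xi)\,\tau^j.\tag{6}$$
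These functions determine $f$.

Let $\mathcal A$ be the space of smooth functions on $\mathbb R_+\times M$ all of whose derivatives, with respect to $E$ and vector fields on $M$, are $O((1+r)^{-N})$ for every $N$. Then $U_j,V_k\in\mathcal A$. The norm $\|\cdot\|_*$ is finite on $\mathcal A$ because $2t+n>0$.

**Lemma 1.** With $Q_l=0$ for $l<0$,
$$V_k=\sum_{j=0}^mQ_{k-j}(E,X)U_j\quad(k\ge0),\qquad U_j=\sum_{k=0}^jP_{j-k}(E,X)V_k\quad(0\le j\le m).\tag{7}$$

*Proof.* The series $\sum V_k\tau^k$ is the Taylor series of $\hat f(r(\omega+\tau\xi),\xi)$ at $\tau=0$. For $\alpha=\arctan\tau$,
$$\omega+\tau\xi=(1+\tau^2)^{1/2}\omega_\alpha,\qquad \xi=(1+\tau^2)^{-1/2}(\xi_\alpha+\tau\omega_\alpha).$$
Therefore
$$\hat f(r(\omega+\tau\xi),\xi)=(1+\tau^2)^{-m/2}\sum_j\tau^j\,U_j\big(r\sqrt{1+\tau^2},\omega_\alpha,\xi_\alpha\big).$$
The Taylor series of $u(e^\beta r,\omega_\alpha,\xi_\alpha)$ in $(\alpha,\beta)$ is $\exp(\beta E+\alpha X)u$. So $\sum V_k\tau^k=G|_{z=X}\sum U_j\tau^j$ as formal series, which gives both identities. ∎

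Expanding $\log(1+\tau^2)$ and $\arctan\tau$ gives the following property.

> $(\star)$ Every monomial $\tau^lE^ez^p$ of $G$ or $G^{-1}$ has $l-p$ even and $l-p\ge2e$. The monomials of $G^{\pm1}$ with $l=p$ sum to $e^{\pm\tau z}$.

## 3. Proof of Theorem B

Let $F_j$ be the tensor obtained by contracting $\hat f(r\omega)$ with $\omega$ in $j$ slots and restricting the other slots to $\omega^\perp$. Then
$$|\hat f(r\omega)|^2=\sum_j\binom mj|F_j|^2,\qquad U_j=\binom mjF_j(\xi,\dots,\xi),\qquad D^{m-j}U_j=\frac{m!}{j!}F_j .$$
Hence, for every $\xi\in\Sigma_\omega$,
$$|\hat f(r\omega)|^2=\frac1{m!}\sum_j\frac{j!}{(m-j)!}|D^{m-j}U_j|^2.\tag{8}$$
By Lemma 1, $U_j=\mathcal R_j(I^0f,\dots,I^mf)$. Integrating (8) proves the isometry.

Let $W^N$ be the space of functions whose weak derivatives of order at most $N$ along the fibres $\Sigma_\omega$ have finite $\|\cdot\|_*$-norm. By Euler's identity, the lower derivatives of the homogeneous extension of $u$ are constant multiples of contractions of $D^Nu$ with $\xi$. So $\|D^Nu\|_*$ is an equivalent norm on $W^N$. Cutting off and mollifying in local trivializations shows that $C_c^\infty(\mathbb R_+\times M)$ is dense in $W^N$.

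The system $(V_k)\mapsto(\mathcal R_j\varphi)$ is triangular, with differential inverse $V_k=\sum_jQ_{k-j}(E,X)\mathcal R_j\varphi$. Thus (4) is a norm, and every tuple in $C_c^\infty(\mathbb R_+\times M)^{m+1}$ equals $(\mathcal R_j\varphi)$ for some Schwartz tuple $\varphi$. Consequently $(\mathcal R_j)$ extends to an isomorphism
$$\mathcal H\longrightarrow\bigoplus_{j=0}^mW^{m-j}.$$
The inverse system defines $\hat\varphi_k$ as a distribution for every $\varphi\in\mathcal H$.

The Fourier transform identifies $H^s_t$ with the space of all tensor fields in $L^2(|y|^{2t}(1+|y|^2)^{s-t}dy)$. The tensors $F_0,\dots,F_m$ can be prescribed independently. By (8), the range therefore consists exactly of those $\varphi$ for which each $\mathcal R_j\varphi(r,\omega,\cdot)$ is, for almost every $(r,\omega)$, the restriction of a homogeneous polynomial of degree $m-j$.

For $n\ge3$, these restrictions are the sums of spherical harmonics of degrees $m-j,m-j-2,\dots$. This gives the stated equations.

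For $n=2$, the condition says that $\mathcal R_j\varphi$ has parity $m-j$ in $\xi$. The operator $X$ reverses parity, and $P_l,Q_l$ have parity $l$ in $z$ by $(\star)$. So this is equivalent to each $V_k$ having parity $m-k$. ∎

We record two facts for later use. Norms on polynomials of bounded degree are equivalent, so (8) gives
$$\|f\|^2_{H^s_t}\asymp\sum_j\|U_j\|_*^2.\tag{9}$$
Next, $dy\,d\xi=r^{n-2}dr\,d\xi\,d\omega$, since the two iterated measures on $M$ are $O(n)$-invariant and have equal mass. Hence $k!\,\|V_k\|_*=\|I^kf\|_{(k)}$. The Fourier transform on $\xi^\perp$ turns $x\cdot\partial_x$ into $-(E+n-1)$, and $Er^k=r^k(E+k)$. Thus
$$\sum_{e\le\kappa_k}\|E^eV_k\|_*\asymp\sum_{e\le\kappa_k}\|(x\cdot\partial_x)^eI^kf\|_{(k)}.\tag{10}$$

## 4. The stability estimate

In this section $n\ge3$. Formula (7) applies up to $m-k$ derivatives $X$ to $V_k$, and we must remove them. We first reduce $X$ to multiplication by a formal variable. We then find a second inversion formula, which loses no powers of that variable. The two formulas will be used at high and low radial frequencies, respectively.

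### 4.1. A normal form on the sphere

Let $\Omega_l\subset C^\infty(M)$ consist of the functions that are spherical harmonics of degree $l$ on each fibre. Put $\mathcal P_N=\Omega_N\oplus\Omega_{N-2}\oplus\cdots$. Then $\mathcal P_N$ is the space of symmetric $N$-tensor fields on $\mathbb S^{n-1}$, and $\Omega_N$ is the subspace of trace-free ones.

The operator $X$ acts as the symmetrized covariant derivative, so $X\mathcal P_N\subset\mathcal P_{N+1}$. For $u\in\Omega_l$, let $X_+u$ be the $\Omega_{l+1}$-component of $Xu$. This operator and its ellipticity are classical [12,13].

Let
$$L_{ab}=\omega_a\partial_{\omega_b}-\omega_b\partial_{\omega_a}+\xi_a\partial_{\xi_b}-\xi_b\partial_{\xi_a},\qquad \mathcal C=-\sum_{a<b}L_{ab}^2.$$
Since $SO(n)$ acts transitively on $M$, the Casimir operator $\mathcal C$ is elliptic. So $L^2(M)$ is the orthogonal sum of finite-dimensional smooth eigenspaces $H_\Lambda$, with $\Lambda\ge0$. The operator $X$ and the projections onto the $\Omega_l$ commute with rotations, hence preserve each $H_\Lambda$. We write $\rho=\sqrt\Lambda$ and $\|\cdot\|=\|\cdot\|_{L^2(M)}$.

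We have $X=\sum_{a<b}(\omega_a\xi_b-\omega_b\xi_a)L_{ab}$, and the squares of these coefficients sum to $1$. Therefore
$$\|Xu\|\le\rho\|u\|\qquad(u\in H_\Lambda).\tag{11}$$

**Lemma 2.** Given $N_0$, there are $\Lambda_0\ge1$ and $C$ with the following property. For each $\Lambda\ge\Lambda_0$ there are subspaces $Y_l\subset\Omega_l\cap H_\Lambda$ such that every $u\in\mathcal P_N\cap H_\Lambda$, $N\le N_0$, has a unique representation
$$u=\sum_{\substack{l+p\le N\\ l+p\equiv N\ (2)}}X^pu^l_p,\qquad u_p^l\in Y_l .$$
Moreover, $\|u\|\le\sum\rho^p\|u^l_p\|\le C\|u\|$.

*Proof.* The principal symbol of $X_+$ at a real covector $\zeta\ne0$ sends a harmonic polynomial $h$ on $\omega^\perp$ to the top harmonic component of $\mathrm i(\zeta\cdot\xi)h$. If this component vanishes, then $|\xi|^2$ divides $(\zeta\cdot\xi)h$. Since $\dim\omega^\perp\ge2$, the polynomials $\zeta\cdot\xi$ and $|\xi|^2$ are coprime. So $|\xi|^2$ divides $h$, and $h=0$.

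The symbol is therefore injective. The $L_{ab}$ act on tensor fields as first-order operators, so the elliptic estimate on the closed sphere gives, for $u\in\Omega_l\cap H_\Lambda$,
$$\rho\|u\|=\Big(\sum\|L_{ab}u\|^2\Big)^{1/2}\le C_l\|u\|_{H^1}\le C_l'\big(\|X_+u\|+\|u\|\big).$$
For $\Lambda_0$ large, it follows that
$$\|X_+u\|\ge c\rho\|u\|\qquad(u\in\Omega_l\cap H_\Lambda,\ l\le N_0,\ \Lambda\ge\Lambda_0).\tag{12}$$

Let $Y_l$ be the orthogonal complement of $X_+(\Omega_{l-1}\cap H_\Lambda)$ in $\Omega_l\cap H_\Lambda$, with $\Omega_{-1}=0$. Iterating this splitting and using (12), we write the $\Omega_N$-component of $u$ uniquely as $\sum_{l+p=N}X_+^pu^l_p$, with $\rho^p\|u^l_p\|\le C\|u\|$.

The difference $u-\sum_{l+p=N}X^pu^l_p$ lies in $\mathcal P_{N-2}\cap H_\Lambda$. By (11), its norm is at most $C\|u\|$. Induction on $N$ gives existence, uniqueness and the upper bound. The lower bound follows from (11). ∎

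### 4.2. Two inversion formulas

**Lemma 3.** Let $E$ be a linear operator on a complex vector space. Let
$$u=\sum_{j+p\le m}u_{j,p}\tau^jz^p$$
have coefficients in that space, and write $Gu=\sum v_{k,q}\tau^kz^q$.

**(i)** Each $u_{j,p}$ has two representations as a finite linear combination of terms $E^ev_{k,q}$ with
$$k\le m,\qquad 2e+p-q\le2\kappa_k.\tag{13}$$
In the first, all terms have $q\le p$. In the second, all terms have $q\ge p$. The coefficients depend only on $m$ and the indices.

**(ii)** If $K$ satisfies (5), and $v_{k,q}=0$ for all $k\in K$ and all $q$, then $u=0$.

*Proof.* Group the $u_{j,p}$ into diagonals $j-p=b$, where $|b|\le m$. On diagonal $b$ we have $b_+\le j\le d$, where
$$b_+=\max(b,0),\qquad d=\lfloor(m+b)/2\rfloor .$$
Put $h=d-b_+$. Then
$$d+h=2h+b_+\le m.\tag{14}$$
Consider the vector-valued polynomial
$$\pi_b(k)=\sum_{j=b_+}^d k(k-1)\cdots(k-j+1)\,u_{j,j-b}.$$
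It has degree at most $d$ and vanishes at $0,\dots,b_+-1$. By Lagrange interpolation, each entry of diagonal $b$ is a linear combination of the values of $\pi_b$ at any $h+1$ distinct integers $\ge b_+$.

By $(\star)$, for every integer $k\ge b_+$,
$$k!\,v_{k,k-b}=\pi_b(k)+\big(\text{a combination of }E^eu_{j',p'}\text{ with }j'-p'<b,\ \ 2e+j'-p'\le b\big).\tag{15}$$

(i) We first obtain both representations with (13) replaced by
$$k\le m,\qquad 2e+p-q\le j-k.\tag{16}$$
The first follows directly from $u=G^{-1}(Gu)$ and $(\star)$.

For the second, interpolate at $k=d,\dots,d+h$. These values satisfy $k\le m$ by (14), and
$$k-b\ge d-b=\lfloor(m-b)/2\rfloor.$$
The right side is nonincreasing in $b$. Induction on $b$ in (15) therefore expresses each entry of diagonal $b$ through terms $E^ev_{k,q}$ with
$$k\le m,\qquad q\ge\lfloor(m-b)/2\rfloor,\qquad 2e+k-q\le b.$$
Since $p=j-b\le d-b$, these terms satisfy $q\ge p$ and (16).

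If $j<m$, then $j-k\le m-k-1\le2\kappa_k$, so (16) implies (13). If $j=m$, then $p=0$. The first representation then has $q=0$ and $2e\le m-k$, so $e\le\kappa_k$. It satisfies (13) and serves as both representations.

(ii) Suppose $u\ne0$, and let $b$ be its lowest nonzero diagonal. By (15), $\pi_b(k)=0$ for all $k\in K$ with $k\ge b_+$. By (14), $m-2h\ge b_+$, so (5) supplies $h+1$ such integers. Hence diagonal $b$ vanishes, a contradiction. ∎

### 4.3. Splitting radial frequencies

Put $\gamma=t+n/2+|s-t|>0$.

**Lemma 4.** Fix $N\ge1$. For $\Lambda=\rho^2\ge2\gamma$ there are linear operators $S_\pm$ on $\mathcal A$ with $S_-+S_+=1$ such that, for $0\le a\le b\le N$,
$$\|S_-E^bu\|_*\le C_N\rho^{2(b-a)}\|E^au\|_*,\qquad \|S_+E^au\|_*\le C_N\rho^{2(a-b)}\|E^bu\|_* .$$

*Proof.* Define
$$Au(r)=\Lambda\int_1^\infty\sigma^{-\Lambda-1}u(\sigma r)\,d\sigma,\qquad B=1-A.$$
These operators preserve $\mathcal A$ and commute with $E$. Integration by parts gives $AE=-\Lambda B$.

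Since $|E\log w|\le2\gamma$, we have $\|u(\sigma\,\cdot)\|_*\le\sigma^\gamma\|u\|_*$ for $\sigma\ge1$. Thus $\|A\|\le2$ and $\|B\|\le3$.

Expand $1=(A+B)^{2N}$. Let $S_-$ be the sum of the terms containing at least $N$ factors $A$, and let $S_+$ be the rest. Each term of $S_+$ contains at least $N$ factors $B$. Both estimates now follow from $A^{b-a}E^{b-a}=(-\Lambda)^{b-a}B^{b-a}$. ∎

### 4.4. Proof of Theorem A(a)

A superscript $\Lambda$ denotes projection onto $H_\Lambda$ for each fixed $r$. This projection commutes with $E$ and $X$. By (9), (10) and orthogonality, it suffices to prove
$$\|U_j^\Lambda\|_*\le C\,\mathcal N_\Lambda,\qquad \mathcal N_\Lambda=\sum_{k=0}^m\sum_{e\le\kappa_k}\|E^eV_k^\Lambda\|_*,\tag{17}$$
with $C$ independent of $\Lambda$. Take $\Lambda_0\ge2\gamma$ as in Lemma 2, with $N_0=2m$.

For $\Lambda<\Lambda_0$, (17) follows from (7) and (11), because $P_{j-k}$ has degree at most $\kappa_k$ in $E$.

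Let $\Lambda\ge\Lambda_0$. Since $U_j(r,\cdot)\in\mathcal P_{m-j}$, Lemma 2 gives
$$U_j^\Lambda=\sum_{l,p}X^pu^l_{j,p},\qquad l+p\le m-j,\quad l+p\equiv m-j\pmod 2 .$$
The coefficients are $Y_l$-valued functions of $r$. They are obtained from $U_j^\Lambda$ by linear maps independent of $r$, so they lie in $\mathcal A$. For each $l$, define $v^l_{k,q}$ by
$$\sum v^l_{k,q}\tau^kz^q=G\sum u^l_{j,p}\tau^jz^p.$$
By (7),
$$V_k^\Lambda=\sum_{l,q}X^qv^l_{k,q}.\tag{18}$$
By $(\star)$, the nonzero terms have $l+q\le m+k$ and $l+q\equiv m+k\pmod 2$. So (18) is the unique representation of Lemma 2 in $\mathcal P_{m+k}$. The same holds after applying $E^e$. Consequently
$$\rho^q\|E^ev^l_{k,q}\|_*\le C\mathcal N_\Lambda\qquad(k\le m,\ e\le\kappa_k).\tag{19}$$

Fix $l$ and omit it from the notation. Take $S_\pm$ from Lemma 4, with $N=N(m)$ exceeding $m$ and all powers of $E$ in Lemma 3(i).

To estimate $S_+u_{j,p}$, use the first representation. Its terms have $q\le p$, so (13) gives $e\le\kappa_k$. By Lemma 4, (13) and (19),
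$$\rho^p\|S_+E^ev_{k,q}\|_*\le C\rho^{p+2e-2\kappa_k}\|E^{\kappa_k}v_{k,q}\|_*\le C\rho^q\|E^{\kappa_k}v_{k,q}\|_*\le C\mathcal N_\Lambda .$$

To estimate $S_-u_{j,p}$, use the second representation, whose terms have $q\ge p$. If $e\le\kappa_k$, then
$$\rho^p\|S_-E^ev_{k,q}\|_*\le C\rho^q\|E^ev_{k,q}\|_*\le C\mathcal N_\Lambda.$$
If $e>\kappa_k$, then Lemma 4, (13) and (19) give
$$\rho^p\|S_-E^ev_{k,q}\|_*\le C\rho^{p+2e-2\kappa_k}\|E^{\kappa_k}v_{k,q}\|_*\le C\mathcal N_\Lambda .$$

Thus $\rho^p\|u^l_{j,p}\|_*\le C\mathcal N_\Lambda$ for all indices, and (17) follows from (11). ∎

### 4.5. Sufficiency in Theorem A(b)

Take $t=0$, so that $\|\varphi\|_{(k)}\le\|\varphi\|_{H^{s+k+1/2}}$. Each $I^kf(\cdot,\xi)$ is supported in $\{|x|\le R\}$. Hence
$$\|(x\cdot\partial_x)^eI^kf\|_{H^{s+k+1/2}}\le C\|I^kf\|_{H^{s+k+e+1/2}} .$$
Since $k+\kappa_k=\lfloor(m+k)/2\rfloor$, (1) implies (2) with the stated exponents. This implication holds in every dimension. ∎

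## 5. Proof of Theorem C

### Sufficiency in (a)

Passing to a subset, assume that $K$ has exactly as many even elements, and exactly as many odd elements, as $\{0,\dots,m\}$. Put
$$\delta(E,z)=\det\big(Q_{k-j}(E,z)\big)_{k\in K,\ 0\le j\le m},\qquad 2N=\sum_{k\in K}k-\sum_{j=0}^mj .$$
Give $E$ weight $2$ and $z$ weight $1$. By $(\star)$, $Q_l$ has weight at most $l$, so $\delta$ has weight at most $2N$.

The coefficient of $E^N$ in $\delta$ is therefore a constant. It is the determinant whose $(k,j)$ entry is $1/(2^ee!)$ if $k-j=2e\ge0$, and $0$ otherwise.

This matrix splits by parity into two square blocks. Each has the form $\big(2^{b-a}/(a-b)!\big)$, where $a$ runs over distinct nonnegative integers, $b=0,1,2,\dots$, and entries with $a<b$ are zero. Rescaling rows and columns gives $\big(a(a-1)\cdots(a-b+1)\big)$, whose determinant is a nonzero Vandermonde determinant. Hence $\delta(\cdot,z)$ is a nonzero polynomial for every $z\in\mathbb C$.

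Suppose $I^Kf=0$. By (7) and Cramer's rule, $\delta(E,X)U_j=0$. For $\nu\in\mathbb Z$ and $(\omega,\xi)\in M$, the function
$$c(r)=\int_0^{2\pi}U_j(r,\omega_\alpha,\xi_\alpha)e^{-\mathrm i\nu\alpha}d\alpha$$
then solves the Euler equation $\delta(E,\mathrm i\nu)c=0$. It decays faster than every power of $r$ at infinity, which no nonzero solution does. Thus all $U_j$ vanish, and $f=0$.

### Sufficiency in (b)

We may assume that $K$ is finite. Apply Lemma 2 with $N_0=m+\max K$, and suppose $I^Kf=0$.

For $\Lambda\ge\Lambda_0$, the representation (18) holds for all $k\le\max K$. Its uniqueness gives $v^l_{k,q}=0$ for $k\in K$. By Lemma 3(ii), $U_j^\Lambda=0$. Hence all $U_j$ are annihilated by $\prod_{\Lambda<\Lambda_0}(\mathcal C-\Lambda)$, a finite product over eigenvalues.

The map $f\mapsto(U_j)$ is injective and commutes with rotations. So
$$\prod_{\Lambda<\Lambda_0}(\mathcal C'-\Lambda)f=0,$$
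where $\mathcal C'$ is the Casimir operator of the rotation action on tensor fields on $\mathbb R^n$. In Cartesian components, $\mathcal C'$ differentiates only along the spheres $\{|x|=R\}$ and has polynomial coefficients. Its principal part is minus the spherical Laplacian times the identity.

By analytic elliptic regularity, $f$ is real analytic on each such sphere. No such sphere lies in $\operatorname{supp}f$, so $f$ vanishes on a nonempty open subset of each one. Hence $f=0$.

### Necessity

Define an operator that raises the rank by two:
$$T_kf(x,\eta)=(k+1)|\eta|^2f+(x\cdot\eta)(\eta\cdot\partial_x)f .$$
On $g(\lambda)=f(x+\lambda\xi,\xi)$, with $(x,\xi)\in T\mathbb S^{n-1}$, it acts as $g\mapsto\lambda^{-k}(\lambda^{k+1}g)'$. Thus $T_k$ is injective on smooth fields, does not enlarge supports, and satisfies
$$I^jT_kf=(k-j)I^jf.\tag{20}$$
The function $\ell(x,\eta)=x_1\eta_2-x_2\eta_1$ is constant along lines, so $I^j(\ell f)=\ell\,I^jf$.

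For (b), suppose (5) fails for some $h$. Take a nonzero $\phi\in C_c^\infty(O)$. The nonzero field $(\eta\cdot\partial_x)^{m-2h}\phi$ is annihilated by all $I^j$ with $j<m-2h$. At most $h$ elements of $K$ remain. Apply $h$ operators $T_k$ whose indices include these elements. By (20), the result is a nonzero rank $m$ field supported in $O$ and annihilated by $I^K$.

For (a), suppose the counting condition fails. Then, for some nonnegative $m'\in\{m,m-1\}$, at most $\lfloor m'/2\rfloor$ elements of $K$ have the parity of $m'$. Let $\epsilon\in\{0,1\}$ be that parity. The field $(x\cdot\eta)^\epsilon e^{-|x|^2}$ is annihilated by all $I^j$ of the other parity. Apply $\lfloor m'/2\rfloor$ operators $T_k$ to remove the remaining moments in $K$, and multiply by $\ell^{m-m'}$. This gives a nonzero element of $\mathcal S_m$ annihilated by $I^K$. ∎

## 6. Sharpness in Theorem A

Fix $k\le m$, and put $\kappa=\kappa_k$ and $\epsilon=m-k-2\kappa\in\{0,1\}$. For a radial Schwartz function $\phi$, define the rank $m$ field
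$$f=\ell^\epsilon\,T_{k+2\kappa}\cdots T_{k+4}T_{k+2}\,(\eta\cdot\partial_x)^k\phi .\tag{21}$$
Its moments of order $j<k$ vanish by integration by parts. Those with $j-k$ odd vanish by parity. Those of order $k+2,\dots,k+2\kappa$ vanish by (20). Thus
$$I^jf=0\quad(j\le m,\ j\ne k),\qquad I^kf=c\,\ell^\epsilon I^0\phi .$$

We use the following facts as $\mu\to\infty$. Let $0\ne a\in C_c^\infty(\mathbb R^n)$, and let $\psi$ be real and smooth with $|\nabla\psi|=1$ near $\operatorname{supp}a$. By nonstationary phase, the Fourier transform of $ae^{\mathrm i\mu\psi}$ is $O((\mu+|y|)^{-N})$ for every $N$ outside $\mu/2\le|y|\le2\mu$. Plancherel's theorem and the slice formula give
$$\|ae^{\mathrm i\mu\psi}\|_{H^s}\asymp\mu^s,\qquad \|I^0(ae^{\mathrm i\mu\psi})\|_{H^\sigma}=O(\mu^{\sigma-1/2}).\tag{22}$$

### Necessity in A(b)

Take $\phi=\chi(|x|)e^{\mathrm i\mu|x|}$ with $0\ne\chi\in C_c^\infty(0,R)$. Then $e^{-\mathrm i\mu|x|}f$ is a polynomial in $\mu$ with nonzero leading term
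$$(\mathrm i\mu)^{k+\kappa}\chi(|x|)\,|x|^{-k-\kappa}(x\cdot\eta)^{k+2\kappa}\ell^\epsilon .$$
By (22), $\|f\|_{H^s}\asymp\mu^{s+k+\kappa}$. The right side of (2) is $O(\mu^{\sigma_k-1/2})$. Hence $\sigma_k\ge s+\frac12+k+\kappa$. ∎

### Proof of A(c)

Take $\hat\phi=\chi(r)r^{\mathrm i\mu}$ with $0\ne\chi\in C_c^\infty(1,2)$. The Fourier transform of (21) is supported in $\{1<|y|<2\}$. Moreover, $r^{-\mathrm i\mu}\hat f$ is a polynomial in $\mu$ with leading term
$$c'\mu^{\kappa+\epsilon}\chi(r)\,r^{-2\kappa-2\epsilon}(y\cdot\eta)^{k+2\kappa}\ell(y,\eta)^\epsilon,\qquad c'\ne0.$$
So $\|f\|_{H^s_t}\asymp\mu^{\kappa+\epsilon}$.

On the other hand, $\widehat{I^kf}=c''\ell(\omega,\xi)^\epsilon\,\partial_r^\epsilon\hat\phi$. The operators $\Xi_a$ commute with the Fourier transform [1, (4.22)] and annihilate functions of $|y|$. Therefore
$$\|\Xi_{a_1}\cdots\Xi_{a_p}(x\cdot\partial_x)^eI^kf\|_{H^{s'}_{t'}}=O(\mu^{e+\epsilon})$$
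for all $p,s',t'$. The other moments of order at most $m$ vanish. Hence terms with $e<\kappa$ cannot control $f$. ∎

### Proof of A(d)

Let $n=2$ and $\omega=(\cos\theta,\sin\theta)$. On $M$ we have $\ell=\ell(\omega,\xi)=\pm1$ and $X=\ell\,\partial_\theta$. Take $\phi=a(x)e^{\mathrm i\mu x_1}$ with $0\ne a\in C_c^\infty(\{|x|<R\})$, and define
$$\hat f(y,\eta)=\sum_{j=k}^m(y\cdot\eta)^j\,\ell(y,\eta)^{m-j}\,\big(P_{j-k}(E+m,\partial_\theta)\hat\phi\big)(y).$$
The field $f$ is obtained from $\phi$ by differential operators with polynomial coefficients. So it is supported in $\{|x|<R\}$.

Put $v=r^m\ell^{m-k}\hat\phi$. By (6) and the parity of $P_l$, we have $U_j=P_{j-k}(E,X)v$ for $j\ge k$, and $U_j=0$ for $j<k$. Lemma 1 gives $V_k=v$ and $V_j=0$ for the other $j\le m$. By the frequency localization used in (22), the right side of (2) is $O(\mu^{\sigma_k-1/2+m-k})$.

By $(\star)$, $P_{m-k}$ equals $(-z)^{m-k}/(m-k)!$ plus terms of lower total degree. Under the Fourier transform, $\partial_\theta$ corresponds to $x_1\partial_{x_2}-x_2\partial_{x_1}$, and $E$ to $-(x\cdot\partial_x+2)$. Hence, by (9) with $t=0$,
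$$\|f\|_{H^s}\ge c\|U_m\|_*\asymp\mu^{s+2m-k}.$$
So (2) forces $\sigma_k\ge s+\frac12+m$. For $k=0$ and $m\ge1$, this exceeds the exponent in A(b). By §4.5, estimate (1) fails as well. ∎
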